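\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\ep}{\epsilon}
\newcommand{\1}{{\bf 1}}
\newcommand{\cH}{\mathcal H}
\newcommand{\Ent}{\mathsf H}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ngl}{n^{-\omega(1)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Reconstructing a Random Graph from Its Small Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-deck of a graph is the multiset of its unlabeled induced subgraphs on $k$ vertices. A basic question is how large $k$ must be for the deck to determine a uniformly random graph on $n$ vertices. The best previous bounds that we know of are $2\sqrt{\log_2 n}$ from below and $2\log_2 n+11$ from above. Our main result is that the threshold is sharp and equals $(2+o(1))\sqrt{\log_2 n}$. Thus almost every graph is determined as soon as the deck has slightly more entries than the graph has bits. The proof uses a constrained genie, loosely in the spirit of the one used to characterize the capacity of coded shotgun sequencing.
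\end{abstract}

\section{Introduction}

Many reconstruction problems ask whether a large object is determined by an unordered collection of its small pieces. In shotgun sequencing, the object is a string and the pieces are substrings. In the problem of Kelly and Ulam \cite{Kelly,Ulam}, the object is an $n$-vertex graph. Its pieces, called \emph{cards}, are its induced subgraphs with the vertex names removed, and the multiset of all cards with $k$ vertices is the \emph{$k$-deck}.

In the worst case the cards must be large: for every $c<1$, there are arbitrarily large non-isomorphic graphs with the same $\lfloor cn\rfloor$-deck \cite{Nydl}. Typical graphs are much easier. What is the smallest $k$ for which the $k$-deck determines almost every graph? Demidovich, Panichkin and Zhukovskii \cite{DPZ} showed that, with high probability, reconstruction of a uniformly random graph is
\begin{align}\label{eq:old}
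\text{impossible if } k\le 2\sqrt{\log n},\qquad \text{possible if } k\ge 2\log n+11,
\end{align}
where logarithms are in base $2$. The first bound comes from counting decks. The second is roughly the size at which a typical card occurs only once in the graph, so that cards can be merged along their overlaps.

To build intuition, consider random binary strings and reads of length $\bar L\log n$. Reconstruction requires $\bar L\ge 2$, and $\bar L>2$ suffices given enough reads \cite{Motahari}. Ravi, Vahid and Shomorony \cite{RVS} showed that if the string is a codeword, positive rates are achievable exactly when $\bar L>1$, which is the counting threshold. For graphs, the corresponding normalized card size is
\begin{align*}
\bar L=\frac{\binom k2}{\log\binom n2},
\end{align*}
the number of bits on a card divided by the logarithm of the number of bits in the graph. The bounds in \eqref{eq:old} place the threshold between $\bar L=1$ and $\bar L=\Theta(\log n)$. Our main result establishes that it is at $\bar L=1$, that is, at
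\begin{align*}
k=(2+o(1))\sqrt{\log n}.
\end{align*}
In contrast to strings, no coding is needed to reach the counting threshold.

At this size every possible card occurs at every vertex, so individual cards cannot be merged. We instead use a constrained genie, loosely in the spirit of \cite{RVS}, where the converse relies on a genie that merges only those reads whose overlap exceeds a threshold. Constraining the genie is essential there, because an omniscient one gives a loose bound. We define overlaps between two graphs with the same deck, merge along the large overlaps, and let a genie reveal a vanishing fraction of the differences between the graphs. If the graphs were not isomorphic, the genie's message would predict more bits of a random graph than it contains.

\textbf{Background and Related Work:}
Reconstruction of almost all graphs from large cards goes back to M\"uller \cite{Muller} and Bollob\'as \cite{Bollobas}. Spinoza and West \cite{SW} treated cards with $(1/2+o(1))n$ vertices. The work closest to ours is \cite{DPZ}. It also studies random vertex colorings of a random graph, for which it places the threshold between $\sqrt{2\log n}$ and $2\log n+8$.

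A related line of work replaces cards by neighborhoods of vertices \cite{MR,HT,JKRS,Chen}. In the regimes studied there the pieces are much larger than ours, and there is only one per vertex. From Martinsson's work on random jigsaw puzzles \cite{Martinsson} we take the observation that a competing solution may be assumed to be typical.

Several of our tools are standard. Signed subgraph counts are the usual orthogonal statistics of a random graph \cite{Janson}. Large families of dissimilar small graphs were used as signatures for graph matching in \cite{BCLSS}, and asymmetry of random graphs is due to Erd\H{o}s and R\'enyi \cite{ER}. We also use the trace method, the bound on selection bias by mutual information \cite{RZ}, and a robust form of Whitney's argument for line graphs \cite{Whitney}.

\section{Problem Setting}

A \emph{pair} is a two-element subset of $[n]=\{1,\dots,n\}$. We identify a graph on $[n]$ with an array $X$ indexed by pairs, where $X_e=1$ for edges and $X_e=-1$ for non-edges. A \emph{class} is an isomorphism class of graphs. The $k$-deck of $X$ is the multiset of the classes of its $\binom nk$ induced subgraphs on $k$ vertices.

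We say that $X$ is \emph{$k$-reconstructible} if every graph on $[n]$ with the same $k$-deck is isomorphic to $X$. The $k$-deck determines the $j$-deck for $j\le k$, since every $j$-set lies in the same number of $k$-sets. Hence reconstructibility is monotone in $k$.

\vspace{2mm}
\noindent\textbf{Notation:}
For an array $x$ and a set of indices $J$, we write $x^J=\prod_{j\in J}x_j$. Norms are Euclidean for vectors and operator norms for matrices. Shannon entropy is $\Ent(\cdot)$. A quantity is \emph{negligible} if it is $\ngl$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. Our estimates are uniform, so we may intersect polynomially many such events. We write $\poly(k)$ for a factor at most $k^C$, where $C$ is an absolute constant. Throughout, $n$ is sufficiently large.

\section{Main Results}

\begin{theorem}\label{thm:main}
Fix $\ep>0$, and let $A$ be a uniformly random graph on $[n]$.
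\begin{enumerate}
\item[(i)] If $(2+\ep)\sqrt{\log n}\le k\le n$, then $A$ is $k$-reconstructible with probability $1-\ngl$.
\item[(ii)] If $k\le 2\sqrt{\log n}$, then $A$ is $k$-reconstructible with probability $o(1)$.
\end{enumerate}
\end{theorem}

Part (i) is the new result. Part (ii) appears in \cite{DPZ}, and we include its short proof.

To interpret the threshold, view the deck as a histogram with $2^{(1+o(1))\binom k2}=n^{2\bar L+o(1)}$ bins. Each bin carries only polylogarithmically many bits, while the graph has $\binom n2$ bits. So $\bar L\ge1$ is necessary, and Theorem~\ref{thm:main} says that any fixed $\bar L>1$ is sufficient.

One can also compare with the coded setting of \cite{RVS}. Define a code as a set of graphs with distinct $k$-decks, and its rate as the logarithm of its size divided by $\binom n2$. Theorem~\ref{thm:main} and the bound \eqref{eq:count} below show that the capacity is $1$ for $\bar L>1$ and $0$ for $\bar L<1$.

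One of our lemmas also closes the gap for colorings. Here the labeled graph is known, and each card shows the colors of its vertices.

\begin{theorem}\label{thm:color}
Fix $0<\ep<1$ and a number of colors $m\ge2$. If $(1+\ep)\sqrt{2\log n}\le k\le n$, then w.o.p.\ all $m$-colorings of a uniformly random graph have distinct colored $k$-decks. If $k\le(1-\ep)\sqrt{2\log n}$, then in every graph only an $o(1)$ fraction of the colorings are determined by their colored $k$-decks.
\end{theorem}

Section~\ref{sec:ach} proves part (i) of Theorem~\ref{thm:main}, and Section~\ref{sec:conv} proves part (ii). Section~\ref{sec:concl} lists open questions. The supporting lemmas and Theorem~\ref{thm:color} are proved in the appendices.

\section{Achievability}\label{sec:ach}

By monotonicity, we may assume that $\ep\le1/10$ and $k=\lceil(2+\ep)\sqrt{\log n}\rceil$. Notice that $2^{O(k^{3/2})}=n^{o(1)}$.

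\subsection{Extracting a signature from the deck}

We use only the counts of a family of well-connected and dissimilar graphs. A small graph $H$ is identified with its edge set.

\begin{lemma}\label{lem:patterns}
(Patterns) For large $k$, there is a family of $2^{\binom k2-O(k\log k)}$ graphs on $[k]$ with the following properties.
\begin{enumerate}
\item[(a)] In each member, $\{1,2\}$ is a non-edge, and any two vertices have at least $k/5$ common neighbors.
\item[(b)] For members $H,H'$ and a permutation $\pi$ of $[k]$, the graphs $\pi(H)$ and $H'$ differ in more than $k/100$ pairs, unless $H=H'$ and $\pi$ is the identity.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:patterns}. Since $\binom k2\ge(2+2\ep)\log n$, we can fix a subfamily $\cH$ of size $N=\lceil n^{2+\ep}\rceil$. Let $H^+$ be $H$ with the edge $\{1,2\}$ added. The $2N$ graphs $H$ and $H^+$, for $H\in\cH$, are the \emph{patterns}. Below, $\phi$ ranges over the $Q=n(n-1)\cdots(n-k+1)$ injections from $[k]$ to $[n]$.

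\begin{defn}
(Signature) For a real array $X$, the signature $S(X)\in\mathbb R^{2N}$ has one coordinate for each pattern $H$, given by
\begin{align*}
S(X)_H=\frac1{\sqrt{2NQ}}\sum_\phi X^{\phi(H)}.
\end{align*}
For a set of pairs $J$, the vector $V_J(X)$ is the same sum restricted to those $\phi$ with $J\subseteq\phi(H)$. The \emph{address} of a pair $e$ is $D_e(X)=\partial S(X)/\partial X_e$.
\end{defn}

The signature of a graph is determined by its $k$-deck. The address $D_e(X)$ does not depend on $X_e$, and $V_e:=V_{\{e\}}=X_eD_e$. Counting the edges of a pattern gives
\begin{align}\label{eq:euler}
\sum_{e\notin J}V_{J\cup\{e\}}(X)_H=(|H|-|J|)\,V_J(X)_H.
\end{align}
Let $\kappa$ be the probability that a given pair lies in $\phi(H)$ when $\phi$ and the pattern $H$ are uniform. Then $n^{-2}\le\kappa\le k^2n^{-2}$.

We will work with two kinds of partial knowledge of a graph. Set
\begin{align*}
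\rho=2^{-\sqrt k},\qquad \theta=\frac{\rho}{1-\rho},\qquad t=\rho^3.
\end{align*}
Then $\poly(k)\,\theta^c\to0$ for every fixed $c>0$, and $t^{-k}=n^{o(1)}$.

The \emph{erased set} $F$ contains each pair independently with probability $\rho$. Let $\xi_e=0$ for $e\in F$ and $\xi_e=1/(1-\rho)$ otherwise, and put $\tilde X_e=\xi_eX_e$. The variables $\zeta_e=\xi_e-1$ are independent, with mean $0$ and variance $\theta$, and $|\zeta_e|\le1$. Expanding products gives
\begin{align}\label{eq:expand}
S(\tilde X)=\sum_J\zeta^JV_J(X).
\end{align}

The \emph{seed} $T$ contains each vertex independently with probability $t$. Let $\chi_w=\1_{\{w\in T\}}/t$. The \emph{seeded address} $D_e^T(X)$ is obtained from $D_e(X)$ by multiplying the term of each $\phi$ by $\chi^{\phi([k])\setminus e}$. It depends only on the entries of $X$ at pairs that meet $T$.

The next two lemmas describe these objects for a random graph. Let $\Sigma$ be the linear map that exchanges the coordinates $H$ and $H^+$ for all $H\in\cH$.

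\begin{lemma}\label{lem:typ}
(Typical signatures) Let $X$, $F$ and $T$ be independent, with $X$ a uniformly random graph. W.o.p., the following hold for all pairs $e,f$.
\begin{enumerate}
\item[(a)] $\ip{D_e(X)}{D_f(X)}=\kappa(\1_{\{e=f\}}+o(1))$, and $\|D_e(\tilde X)-D_e(X)\|^2=o(\kappa)$.
\item[(b)] $\ip{S(\tilde X)}{D_e^T(X)}=\kappa(\xi_eX_e+o(1))$.
\item[(c)] The matrix whose rows are the addresses in $X$ has norm at most $2k^2/n$. The same holds for $\tilde X$.
\item[(d)] Let $J=\{e,f\}$ and $V=V_J(X)$. If $e\cap f=\emptyset$, then $\|V\|^2=o(n^{-3})$. If $e=uw$ and $f=vw$ with $u\ne v$, then
\begin{align*}
\tfrac12n^{-3}\le\|V\|^2\le2k^3n^{-3},\qquad X_{uv}\ip{V}{\Sigma V}\ge\tfrac12n^{-3}.
\end{align*}
\end{enumerate}
Moreover, $\|S(\tilde X)\|$ and $\|D_e(\tilde X)\|$ have eighth moments at most $n^{O(1)}$.
\end{lemma}

\begin{lemma}\label{lem:noise}
(Small noise) W.o.p., a uniformly random graph $X$ has the following property. For every deterministic vector $z$,
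\begin{align}\label{eq:aggregate}
E_T\sum_e\ip{z}{D_e^T(X)-D_e(X)}^2\le n^{-2-\ep/2}\|z\|^2.
\end{align}
Also, w.o.p.\ over $T$ or $F$, each of the vectors
\begin{align*}
D_e^T(X)-D_e(X),\qquad D_e(\tilde X)-D_e(X),\qquad \sum_{|J|\ge2}\zeta^JV_J(X)
\end{align*}
has inner product with $z$ at most $n^{-1-\ep/5}\|z\|$ in absolute value.
\end{lemma}

These lemmas are proved in Appendices~\ref{app:typ} and~\ref{app:noise}. It is important that the vector $z$ in Lemma~\ref{lem:noise} may depend on $X$ in any way. This lets us compare two graphs that are arbitrarily correlated.

\subsection{Using overlaps to merge two graphs}\label{sec:merge}

We first construct a competitor for the uniform graph $A$. Call a class \emph{asymmetric} if its graphs have no nontrivial automorphism. For each deck, arrange the asymmetric classes with that deck in a cycle. If $A$ is asymmetric, consider the next class in its cycle, and choose $B$ uniformly among the graphs of that class that are closest to $A$ in Hamming distance. Otherwise, let $B=A$.

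This rule permutes classes of equal size, and it commutes with relabeling the vertices. Hence $B$ is also a uniformly random graph, and $S(A)=S(B)$. Define
\begin{align*}
\Delta=\{e:A_e\ne B_e\},\qquad s=E|\Delta|.
\end{align*}
Our goal is to show that $s$ is negligible. Let $\tau$ be uniform on $[0.8,0.9]$, and take $(A,B)$, $F$, $T$ and $\tau$ to be independent.

\begin{defn}
(Overlap) The \emph{overlap} of a pair $e$ of $A$ with a pair $f$ of $B$ is
\begin{align*}
P_{ef}=\ip{D_e(A)}{D_f(B)}/\kappa.
\end{align*}
We \emph{merge} $e$ with $f$ if $|P_{ef}|\ge\tau$.
\end{defn}

By Lemma~\ref{lem:typ}(a) and Bessel's inequality, w.o.p.\ each row and each column of $P$ has at most one entry of absolute value at least $0.79$. If this fails, we merge nothing. In either case the merges form a partial matching. Extend it to a bijection $\mu$ on the set of pairs by matching the remaining pairs in lexicographic order.

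A pair $e$ is \emph{tied} if it is merged and $A_eB_{\mu e}P_{e,\mu e}>0$. Both $\mu$ and the set of tied pairs are functions of $(A,B,\tau)$.

We erase $F$ in $A$ and $\mu(F)$ in $B$. That is, $\tilde A_e=\xi_eA_e$ and $\tilde B_{\mu e}=\xi_eB_{\mu e}$. Given $(A,B,\tau)$, the set $\mu(F)$ has the same law as $F$. So Lemmas~\ref{lem:typ} and~\ref{lem:noise} apply to both graphs. Define
\begin{align*}
Y_J=V_J(A)-V_{\mu(J)}(B),\qquad y=S(\tilde A)-S(\tilde B)=\sum_J\zeta^JY_J,
\end{align*}
and write $Y_e=Y_{\{e\}}$. Since the signatures agree, $Y_\emptyset=0$. The \emph{cost of merging} is
\begin{align}\label{eq:Phi}
\Phi=n^2E\|y\|^2=n^2\sum_J\theta^{|J|}E\|Y_J\|^2.
\end{align}
It measures how far $\mu$ is from being an isomorphism, in the following sense.

\begin{lemma}\label{lem:rigid}
(Cheap merges are nearly isomorphisms) $s\le\poly(k)\,\theta^{-2}\Phi+\ngl$.
\end{lemma}

The proof, in Appendix~\ref{app:rigid}, uses only the terms of \eqref{eq:Phi} with $|J|=2$.

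\subsection{Using a genie to bound the cost of merging}

Let $F^*$ be the set of pairs in $F$ that do not meet $T$. Consider a decoder whose knowledge $\mathcal K$ consists of $F$, $T$, $\tau$ and the entries $A_e$ with $e\notin F^*$. Given $\mathcal K$, the entries of $A$ on $F^*$ are independent uniform signs.

A genie sends the decoder a message $Z$. We call $Z$ \emph{sufficient} if $(\mathcal K,Z)$ determines the merges and the signs of their overlaps, the array $\tilde B$, and the set of tied pairs in $F$.

\begin{lemma}\label{lem:gain}
(Gain from merging) Every sufficient message satisfies $\Phi\le\poly(k)\,\Ent(Z)+\ngl$.
\end{lemma}

\begin{proof}
We use $Z$ to predict the hidden entries of $A$. Define
\begin{align*}
g_e=\frac{\partial y}{\partial\xi_e}=A_eD_e(\tilde A)-B_{\mu e}D_{\mu e}(\tilde B)=\sum_{J\not\ni e}\zeta^JY_{J\cup\{e\}}.
\end{align*}
Since $Y_\emptyset=0$,
\begin{align}\label{eq:Psi}
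\Psi:=\sum_eE\|g_e\|^2=\sum_J|J|\,\theta^{|J|-1}E\|Y_J\|^2\ge\frac{E\|y\|^2}{\theta}.
\end{align}
Let $h_e=g_e$ if $e$ is tied, and $h_e=A_eD_e(\tilde A)$ otherwise. Our prediction of $A_e$ is
\begin{align*}
p_e=-\ip{y}{A_eh_e}.
\end{align*}
The vector $A_eh_e$ equals $D_e(\tilde A)-\mathrm{sign}(P_{e,\mu e})D_{\mu e}(\tilde B)$ for tied $e$, and $D_e(\tilde A)$ otherwise. So the decoder can compute $p_e$ for all $e\in F$.

We now bound the correlation and the size of these predictions. By the moment bounds in Lemma~\ref{lem:typ} and the Cauchy--Schwarz inequality, the event that the lemma fails contributes only negligible terms to the expectations below.

We have $\1_{\{e\in F\}}=\rho-(1-\rho)\zeta_e$. Moreover, $g_e$, $h_e$ and $y-\zeta_eg_e$ do not depend on $\zeta_e$. Therefore
\begin{align}\label{eq:corr}
E\sum_{e\in F}A_ep_e=\rho\Big(\sum_eE\ip{g_e}{h_e}-E\Big\langle y,\sum_eh_e\Big\rangle\Big).
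\end{align}
If $e$ is not tied, then $A_eB_{\mu e}P_{e,\mu e}\le0.9$. Lemma~\ref{lem:typ}(a) then gives
\begin{align*}
\ip{g_e}{h_e}\ge(0.1-o(1))\kappa,\qquad (0.2-o(1))\kappa\le\|g_e\|^2\le(4+o(1))\kappa.
\end{align*}
Hence $\ip{g_e}{h_e}\ge\|g_e\|^2/50$ for every $e$, and the number of untied pairs is at most $6\sum_e\|g_e\|^2/\kappa$.

For the last term of \eqref{eq:corr}, write
\begin{align*}
\sum_eh_e=\sum_eg_e+w,\qquad w=\sum_{e\text{ untied}}B_{\mu e}D_{\mu e}(\tilde B).
\end{align*}
By \eqref{eq:euler}, which also holds for the vectors $Y_J$, and by \eqref{eq:Psi},
\begin{align*}
E\Big\langle y,\sum_eg_e\Big\rangle=\sum_J\theta^{|J|}E\Big\langle Y_J,\sum_{e\notin J}Y_{J\cup\{e\}}\Big\rangle\le k^2E\|y\|^2\le k^2\theta\Psi.
\end{align*}
By Lemma~\ref{lem:typ}(c), $\|w\|^2\le\poly(k)\sum_e\|g_e\|^2$. Thus $|E\ip{y}{w}|\le\poly(k)\sqrt\theta\,\Psi+\ngl$. It follows that \eqref{eq:corr} is at least $\rho\Psi/60-\ngl$.

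The predictions do not depend on $T$, so replacing $F$ by $F^*$ multiplies \eqref{eq:corr} by $(1-t)^2$. Using \eqref{eq:Psi} for the first bound and Lemma~\ref{lem:typ}(c) for the second, we obtain
\begin{align}\label{eq:two}
E\sum_{e\in F^*}A_ep_e\ge\frac{\Phi}{100n^2}-\ngl,\qquad E\sum_{e\in F^*}p_e^2\le\frac{16k^4\Phi}{n^4}+\ngl.
\end{align}

Finally, for distributions $\nu,\nu_0$ on a finite set and a function $\varphi$, we have $E_\nu\varphi\le D(\nu\|\nu_0)+\ln E_{\nu_0}\exp(\varphi)$, with the divergence in nats. Apply this to the law of $(A_e)_{e\in F^*}$ given $(\mathcal K,Z)$, with $\nu_0$ uniform. The average divergence is a mutual information with $Z$ given $\mathcal K$, so it is at most $\Ent(Z)$. Since $\ln\cosh x\le x^2/2$,
\begin{align*}
\lambda E\sum_{e\in F^*}A_ep_e\le\Ent(Z)+\frac{\lambda^2}2E\sum_{e\in F^*}p_e^2
\end{align*}
for every $\lambda>0$. Taking $\lambda=n^2/(1600k^4)$ and using \eqref{eq:two} completes the proof.
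\end{proof}

\underline{\textbf{Omniscient genie.}} A genie could list all of $\Delta$. This takes $\poly(k)\,s$ bits. Lemmas~\ref{lem:rigid} and~\ref{lem:gain} can then do no better than $s\le\poly(k)\,\theta^{-2}s$, which says nothing.

\underline{\textbf{Constrained genie.}} We let the genie list only the pairs of $\Delta$ that meet $T$. The decoder works out the rest, and the genie corrects its few mistakes.

\begin{lemma}\label{lem:genie}
(Cost of the genie) There is a sufficient message with
\begin{align*}
\Ent(Z)\le\poly(k)\big(ts+\theta^{1/25}\Phi\big)+\ngl.
\end{align*}
\end{lemma}

\begin{proof}
The message consists of four random sets, each inside a fixed set of size at most $n^5$. By subadditivity, such a set with expected size $x$ has entropy at most $x\log(3n^5/x)\le\poly(k)\,x+\ngl$. It therefore suffices to bound expected sizes, and events of negligible probability can be ignored.

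The first set consists of the pairs of $\Delta$ that meet $T$. Its expected size is at most $2ts$. From it the decoder learns $B$ on all pairs that meet $T$, and hence every $D_f^T(B)$. The decoder also knows $\tilde A$. It now makes three rounds of binary guesses. The other three sets list its wrong guesses, and each round uses the corrected results of the earlier ones.

\emph{Round 1: the merges.} The decoder computes $\hat P_{ef}=\ip{D_e(\tilde A)}{D_f^T(B)}/\kappa$. Apply Lemma~\ref{lem:noise} to $B$ with $z=D_e(\tilde A)$, conditionally on $F$, and to $A$ with $z=D_f(B)$. Together with Lemma~\ref{lem:typ}(a), this shows that w.o.p.\ $|\hat P_{ef}-P_{ef}|\le4n^{-\ep/5}$ for all $e,f$.

The decoder guesses the merges and their signs by comparing $\hat P_{ef}$ with $\pm\tau$. It can err only if $\tau$ is within $4n^{-\ep/5}$ of $|P_{ef}|$. This has probability at most $80n^{-\ep/5}$, and it requires $0.79\le|P_{ef}|\le0.91$. For each $e$ there is at most one such $f$. If there is one, then all entries in row $e$ of $P$ are at most $0.91$ in absolute value, so $\|Y_e\|^2\ge\kappa/10$ whatever $\tau$ is. By \eqref{eq:Phi}, the expected number of mistakes is at most $800n^{-\ep/5}\Phi/\theta\le\theta\Phi$. After the corrections, the decoder knows $\mu$.

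\emph{Round 2: the array $\tilde B$.} For each pair $f$, the decoder computes
\begin{align*}
\hat B_f=\ip{S(\tilde A)}{D_f^T(B)}/\kappa.
\end{align*}
Let $e=\mu^{-1}f$, and define
\begin{align*}
R_{e'f}=\frac{\ip{Y_{e'}}{D_f(B)}}{\kappa},\qquad I_f=\sum_{e'\ne e}\zeta_{e'}R_{e'f},\qquad I'_f=\frac{\ip{y}{D_f^T(B)-D_f(B)}}{\kappa}.
\end{align*}
Substitute $S(\tilde A)=S(\tilde B)+y$ in $\hat B_f$. By Lemma~\ref{lem:typ}(b), the term $S(\tilde B)$ contributes $\xi_eB_f+o(1)$. By Lemma~\ref{lem:noise}, applied to both graphs, the terms of $y$ with $|J|\ge2$ have inner product $o(\kappa)$ with $D_f(B)$. By Lemma~\ref{lem:typ}(a), $R_{ef}=A_eP_{ef}-B_f+o(1)$. Hence, w.o.p.,
\begin{align}\label{eq:hatB}
\hat B_f=B_f+\zeta_eA_eP_{ef}+I_f+I'_f+o(1).
\end{align}
For $e\notin F$ we have $\zeta_e=\theta=o(1)$, and the decoder guesses $B_f=\mathrm{sign}(\hat B_f)$. This is correct unless $|I'_f|\ge0.01$ or $|I_f|\ge0.95$.

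Since $y$ does not depend on $T$, \eqref{eq:aggregate} and Markov's inequality give
\begin{align}\label{eq:Iprime}
\sum_f\Pr(|I'_f|\ge0.01)\le10^4n^{-\ep/2}\Phi+\ngl.
\end{align}

To bound $I_f$, condition on $(A,B,\tau)$. A pair $e'\ne e$ is not merged with $f$, so $|R_{e'f}|\le|P_{e'f}|+o(1)\le0.91$. The variance of $I_f$ is at most $v_f=\theta\sum_{e'}R_{e'f}^2$, and Lemma~\ref{lem:typ}(a) and (c) give
\begin{align}\label{eq:v}
v_f\le\poly(k)\,\theta,\qquad \sum_fv_f\le\poly(k)\,n^2\theta\sum_{e'}\|Y_{e'}\|^2.
\end{align}
Bennett's inequality \cite{Bennett} implies the following: a sum of independent centered variables, each bounded by $b$ and with total variance at most $v$, is at least $x$ with probability at most $(3v/(bx))^{x/b}$. Since $0.95/0.91>1+1/25$,
\begin{align*}
\Pr(|I_f|\ge0.95\mid A,B,\tau)\le2(4v_f)^{1+1/25}\le\poly(k)\,\theta^{1/25}v_f.
\end{align*}
By \eqref{eq:Phi}, \eqref{eq:Iprime} and \eqref{eq:v}, the expected number of mistakes is at most $\poly(k)\,\theta^{1/25}\Phi+\ngl$. After the corrections, the decoder knows $\tilde B$.

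\emph{Round 3: the ties.} Let $e\in F$ be merged with $f$, so that $\zeta_e=-1$. The quantity $|B_f-A_eP_{ef}|$ is at most $0.2+o(1)$ if $e$ is tied, and at least $1.8$ otherwise. The decoder guesses that $e$ is tied if $|\hat B_f|<1$. By \eqref{eq:hatB}, this is correct unless $|I'_f|\ge0.01$ or $|I_f|\ge0.7$.

Given $(A,B,\tau)$, the event $e\in F$ is independent of $I_f$. By Chebyshev's inequality, $e\in F$ and $|I_f|\ge0.7$ hold together with probability at most $3\rho v_f$. By \eqref{eq:Iprime} and \eqref{eq:v}, the expected number of mistakes is at most $\poly(k)\,\rho\Phi+\ngl$.
\end{proof}

We can now combine the lemmas. Lemmas~\ref{lem:gain} and~\ref{lem:genie} give
\begin{align*}
\Phi\le\poly(k)\big(ts+\theta^{1/25}\Phi\big)+\ngl,
\end{align*}
and therefore $\Phi\le\poly(k)\,ts+\ngl$. By Lemma~\ref{lem:rigid},
\begin{align*}
s\le\poly(k)\,t\theta^{-2}s+\ngl.
\end{align*}
Since $t\theta^{-2}\le\rho$, the coefficient of $s$ on the right tends to $0$. So $s$ is negligible, and $B=A$ w.o.p. By the construction of $B$, it is negligibly likely that $A$ is asymmetric and shares its deck with another asymmetric class.

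It remains to account for classes that are not asymmetric. Let $U_0$ be their number, and let $U_1$ be the number of all classes. It is classical that
\begin{align*}
U_1=\big(1+O(n^22^{-n})\big)\,2^{\binom n2}/n!
\end{align*}
(see \cite[Ch.~9]{HP}). Counting labeled graphs gives $2^{\binom n2}/n!\le U_1-U_0/2$. Hence $U_0\,n!/2^{\binom n2}$ is negligible.

Suppose $A$ is not reconstructible and is not covered by the previous case. Then either $A$ is not asymmetric, or its class is the only asymmetric one with its deck and this deck also belongs to a class that is not asymmetric. At most $2U_0$ classes are of these two kinds, and their total probability is negligible. This proves Theorem~\ref{thm:main}(i).

\section{Converse}\label{sec:conv}

We count histograms, as in the short-read converse of \cite{RVS}. By monotonicity, take $k=\lfloor2\sqrt{\log n}\rfloor$. A deck has at most $2^{\binom k2}\le n^22^{-k/2}$ bins, each with a count of at most $n^k$. So the number $d_k(n)$ of distinct decks satisfies
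\begin{align}\label{eq:count}
\log d_k(n)\le n^22^{-k/2}\log(n^k+1)=o(n^2).
\end{align}
Each reconstructible class has its own deck and contains at most $n!$ graphs. The probability that $A$ is reconstructible is therefore at most $n!\,d_k(n)2^{-\binom n2}$, which tends to $0$. This proves Theorem~\ref{thm:main}(ii).

\section{Conclusion}\label{sec:concl}

We showed that the threshold for reconstructing a uniformly random graph from its $k$-deck is $(2+o(1))\sqrt{\log n}$, and that the threshold for colorings is $(1+o(1))\sqrt{2\log n}$. Both match the counting bounds. For graphs, the main step was to merge two candidates along large overlaps and to show that a heavily constrained genie suffices to exploit any remaining discrepancy.

Our proof establishes uniqueness and does not give an efficient algorithm. Near the threshold the deck has polynomially many bins, so it is natural to ask whether the graph can be recovered in polynomial time. We also have not determined the lower-order terms of the threshold, or the threshold for other edge densities.

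\appendices

\section{Proof of Lemma~\ref{lem:patterns}}\label{app:patterns}

Let $H$ be a uniformly random graph on $[k]$. By the Chernoff bound, with probability $1-o(1)$ any two vertices have at least $k/5$ common neighbors.

A permutation $\pi$ that moves $j\ge2$ vertices moves at least $j(k-2)/2$ pairs. Among these we can choose at least $j(k-2)/6$ disjoint couples $\{e,\pi(e)\}$. Each couple independently yields a difference between $H$ and $\pi(H)$ with probability $1/2$. So there are at most $k/100$ differences with probability $2^{-\Omega(jk)}$. There are at most $k^j$ such permutations, and the sum over $j$ is $o(1)$.

Hence at least a third of all graphs satisfy (a), and also (b) with $H'=H$. Choose members greedily among them. Each choice rules out at most $k!\,(k^2)^{k/100}=2^{O(k\log k)}$ graphs.

\section{A Moment Bound for Gram Matrices}\label{app:gram}

This appendix assumes only that $k=\Theta(\sqrt{\log n})$ and that $\cH$ consists of $N\le n^3$ graphs from Lemma~\ref{lem:patterns}. A \emph{copy} is a couple $C=(H,\phi)$ with $H\in\cH$. Its vertices are $\phi([k])$ and its edges are $\phi(H)$.

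\begin{lemma}\label{lem:pairing}
(Pairing) Fix $q$. Let $C_1,\dots,C_q$ be copies such that at most $q$ pairs are edges of an odd number of them. Then either the list splits into couples of identical copies, or the copies cover at most $qk/2-k^{1/3}$ vertices.
\end{lemma}

\begin{proof}
A vertex in exactly one copy would lie in at least $k/5>q$ pairs of odd multiplicity. So every covered vertex is in at least two copies. Suppose that more than $qk/2-k^{1/3}$ vertices are covered. Then fewer than $2k^{1/3}$ vertices are in three or more copies. Let $U$ consist of these vertices and the endpoints of the pairs of odd multiplicity, so that $|U|\le3k^{1/3}$.

A vertex $v\notin U$ of $C_i$ lies in exactly one other copy $C_{j(v)}$, and it has the same neighbors in both. Any two such vertices have a common neighbor in $C_i$ outside $U$. This neighbor also lies in only one other copy, so $j(v)$ is a constant $j$.

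Every vertex of $C_i$ has a neighbor outside $U$, and therefore belongs to $C_j$. Thus $C_i$ and $C_j$ have the same vertices, and they differ only on pairs inside $U$. There are at most $k/100$ such pairs, so $C_i=C_j$ by Lemma~\ref{lem:patterns}(b). Exchanging roles shows that the partner of $j$ is $i$.
\end{proof}

Consider a finite set of rows. Each row $r$ has a type $i(r)\in\{0,1\}$ and deterministic weights $a_r(C)\ge0$. Write $a(C)$ for the vector of weights, and put $H^0=H$ and $H^1=H^+$. For a uniformly random graph $X$, define the vector $x(C)$ by
\begin{align*}
x(C)_r=a_r(C)\,X^{\phi(H^{i(r)})}.
\end{align*}
Let $M$ have the columns $(NQ)^{-1/2}\sum_\phi x(H,\phi)$ for $H\in\cH$, and let
\begin{align*}
\bar K=\frac1{NQ}\sum_Cx(C)x(C)^\top,\qquad K_H=\frac1Q\sum_\phi a(H,\phi)a(H,\phi)^\top.
\end{align*}
If all rows have the same type, then $\bar K$ is the average of the $K_H$.

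\begin{lemma}\label{lem:gram}
(Gram matrices) Suppose that $\|K_H\|\le\alpha$ and $\tr K_H\le\beta$ for all $H$, where $\alpha\le\beta\le n^{10}\alpha$. Suppose also that $\|a(C)\|^2\le n^{10}\beta$ for all $C$. Let $\gamma=\beta/N+\sqrt{\alpha\beta/N}$. For every fixed even $\ell$,
\begin{align*}
E\|MM^\top-\bar K\|^\ell=O(n^{10}\gamma^\ell).
\end{align*}
In particular, for every fixed $\delta>0$, w.o.p.\ $\|MM^\top-\bar K\|\le n^\delta\gamma$.
\end{lemma}

\begin{proof}
The matrix $MM^\top-\bar K$ is symmetric, so it suffices to bound
\begin{align*}
E\,\tr(MM^\top-\bar K)^\ell=(NQ)^{-\ell}\sum E\prod_{j=1}^\ell\ip{x(C'_j)}{x(C_{j+1})}.
\end{align*}
Here the indices are cyclic, and the sum is over all lists in which $C_j$ and $C'_j$ are distinct copies of the same graph. Each term is at most $\prod_j\ip{a(C'_j)}{a(C_{j+1})}$. Each copy contributes at most one extra edge through the rows of type $1$. So a term vanishes unless the $2\ell$ copies satisfy the hypothesis of Lemma~\ref{lem:pairing}.

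At most $(2\ell k)^{2\ell k}n^{\ell k-k^{1/3}}$ lists of injections cover at most $\ell k-k^{1/3}$ vertices. Since $Q=(1-o(1))n^k$, their total contribution is $\ngl\beta^\ell$, which is at most $\gamma^\ell$.

For the remaining terms, fix a way to couple the $2\ell$ positions. There are $O(1)$ such ways, and $C_j$ is never coupled with $C'_j$. The couples together with the links $C_jC'_j$ form some number $p\le\ell/2$ of cycles. The graph $H$ is constant on each of them, which leaves $N^p$ choices of graphs.

The couples together with the links $C'_jC_{j+1}$ form some number $c$ of cycles. All terms are nonnegative, so we may sum over the injections without restriction. With the factor $Q^{-\ell}$, this gives a product of $c$ traces involving $\ell$ matrices $K_H$ in total. The product is at most $\beta^c\alpha^{\ell-c}$.

Form a multigraph whose vertices are the $p+c$ cycles, with one edge for each couple, joining the two cycles that contain it. It is connected and has $\ell$ edges, so $p+c\le\ell+1$. The contribution of the coupling is therefore at most
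\begin{align*}
N^{p-\ell}\beta^c\alpha^{\ell-c}\le\frac\beta\alpha\,\alpha^p\Big(\frac\beta N\Big)^{\ell-p}\le n^{10}\gamma^\ell,
\end{align*}
where the last step uses $p\le\ell/2$. The final claim follows from Markov's inequality.
\end{proof}

\section{Proof of Lemma~\ref{lem:typ}}\label{app:typ}

Condition on $F$ and $T$. For nonnegative weights $a(H,\phi)$ on all $2N$ patterns, let $S[a]$ be the signature with each term multiplied by its weight. The Gram matrix of a family of such vectors is the average of two matrices $MM^\top$, one for each type.

Suppose that $a,b\le n$, and that for each pattern their mean squares over $\phi$ are at most $\alpha_a,\alpha_b\ge n^{-5}$. Apply Lemma~\ref{lem:gram} to the two rows $a/\sqrt{\alpha_a}$ and $b/\sqrt{\alpha_b}$, with $\alpha=\beta=2$. W.o.p.,
\begin{align}\label{eq:scalar}
\big|\ip{S[a]}{S[b]}-E_{H,\phi}[ab]\big|\le n^{-1-\ep/4}\sqrt{\alpha_a\alpha_b}.
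\end{align}
The same lemma gives the claimed moment bounds.

The vectors $V_J(X)$, $S(\tilde X)$, $X_eD_e(\tilde X)$ and $X_eD_e^T(X)$ all have the form $S[a]$. A product of at most $k^2$ variables $\xi_f$ is either $0$ or $1+o(1)$. By the Chernoff bound, w.o.p.\ $|T|=(1+O(n^{-1/3}))tn$, and each vertex is joined by $F$ to at most $2\rho n$ vertices, of which at most $2\rho tn$ are in $T$.

\emph{(a)} For $e\ne f$, we have $\Pr_\phi(e,f\in\phi(H))=O(k^4n^{-3})=o(\kappa)$. With \eqref{eq:scalar}, this gives the first claim. Given $e\in\phi(H)$, another edge of $\phi(H)$ lies in $F$ with probability $O(k^2\rho)=o(1)$. So $\|D_e(\tilde X)\|^2$ and $\ip{D_e(\tilde X)}{D_e(X)}$ are both $(1+o(1))\kappa$, which gives the second claim.

\emph{(b)} Take $a=\xi^{\phi(H)}$ and $b=\1_{\{e\in\phi(H)\}}\chi^{\phi([k])\setminus e}$. We may use $\alpha_a=4$ and $\alpha_b=t^{-2k}k^2n^{-2}=n^{-2+o(1)}$, so the error in \eqref{eq:scalar} is $o(\kappa)$. The estimate for $|T|$ gives $E_{H,\phi}[b]=(1+o(1))\kappa$. When $\phi$ is weighted by $b$, its vertices outside $e$ are uniform distinct vertices of $T\setminus e$. An edge other than $e$ then lies in $F$ with probability $O(k^2\rho)$. Hence $E_{H,\phi}[ab]=(\xi_e+o(1))\kappa$.

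\emph{(c)} Use one row for each pair $e$, with weight at most $2\cdot\1_{\{e\in\phi(H)\}}$. The row sums of $K_H$ are at most $\alpha=2k^4/n^2$, and its trace is at most $\beta=2k^2$. Here $\gamma=n^{-2-\ep/2+o(1)}$, so Lemma~\ref{lem:gram} bounds the squared norm by $3k^4/n^2$.

\emph{(d)} If $e$ and $f$ are disjoint, then $\Pr_\phi(J\subseteq\phi(H))=O(k^4n^{-4})$. If they share a vertex, this probability lies between $n^{-3}$ and $(1+o(1))k^3n^{-3}$. The bounds on $\|V\|^2$ follow from \eqref{eq:scalar}.

For the last claim, apply Lemma~\ref{lem:gram} to a row of type $0$ with weight $\1_{\{J\subseteq\phi(H)\}}$ and a row of type $1$ with weight $\1_{\{J\subseteq\phi(H^+)\}}$, with $\alpha=\beta=3k^3n^{-3}$. The off-diagonal entry gives, w.o.p.,
\begin{align*}
\ip{V}{\Sigma V}=E_{H\in\cH,\,\phi}\big[\1_{\{J\subseteq\phi(H)\}}X_{\phi(1)\phi(2)}\big]+o(n^{-3}).
\end{align*}
The vertices $1$ and $2$ have a common neighbor in $H$. So the event that $J\subseteq\phi(H)$ and $\{\phi(1),\phi(2)\}=\{u,v\}$ has probability at least $n^{-3}$.

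In every other case with $J\subseteq\phi(H)$, one of $\phi(1),\phi(2)$ lies outside $\{u,v,w\}$, because $\{1,2\}$ is a non-edge. Given the other vertex and the preimages of $u,v,w$, it is uniform on all but at most four vertices. W.o.p., every row sum of $X$ is $O(n^{2/3})$. These cases therefore contribute $O(k^3n^{-3}n^{-1/3})=o(n^{-3})$.

\section{Proof of Lemma~\ref{lem:noise}}\label{app:noise}

For a vertex set $W$ disjoint from $e$, let $D_{e,W}$ be the part of $D_e(X)$ that comes from injections whose image contains $W$. We first show that w.o.p., for all $z$,
\begin{align}\label{eq:iso}
\sum_{|J|\ge2}k^{-2|J|}\ip{z}{V_J}^2\le n^{-2-\ep/2}\|z\|^2,\qquad \sum_e\sum_{W\ne\emptyset}t^{-3|W|}\ip{z}{D_{e,W}}^2\le n^{-2-\ep/2}\|z\|^2.
\end{align}
These are bounds on the norms of the Gram matrices of the vectors $k^{-|J|}V_J$ and $t^{-3|W|/2}X_eD_{e,W}$.

In both cases, $\|a(C)\|^2\le\beta:=k^2(1+t^{-3})^k=n^{o(1)}$. Also, $\ip{a(C)}{a(C')}=0$ unless $C$ and $C'$ share at least three vertices. The matrix $K_H$ has the same norm as the matrix with entries $Q^{-1}\ip{a(H,\phi)}{a(H,\phi')}$, whose row sums are at most $\alpha:=\beta k^6n^{-3}$. Hence $\alpha+\gamma=n^{-2-\ep+o(1)}$, and Lemma~\ref{lem:gram} gives \eqref{eq:iso}.

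Now fix $X$ satisfying \eqref{eq:iso}. We have
\begin{align*}
D_e^T(X)-D_e(X)=\sum_{W\ne\emptyset}(\chi-1)^WD_{e,W},\qquad D_e(\tilde X)-D_e(X)=X_e\sum_{\emptyset\ne J\not\ni e}\zeta^JV_{J\cup\{e\}}.
\end{align*}
The variables $\chi_w-1$ are independent and centered, with variance at most $1/t$. Orthogonality and \eqref{eq:iso} give \eqref{eq:aggregate}.

For the tail bounds, we use the following inequality \cite{Rio}: if $q\ge2$ and $E[\eta'\mid\eta]=0$, then
\begin{align*}
\|\eta+\eta'\|_{L^q}^2\le\|\eta\|_{L^q}^2+(q-1)\|\eta'\|_{L^q}^2.
\end{align*}
By induction on the number of variables, independent centered $\eta_j$ with $\|\eta_j\|_{L^q}\le\sigma$ satisfy
\begin{align*}
\Big\|\sum_Jc_J\eta^J\Big\|_{L^q}^2\le\sum_J\big((q-1)\sigma^2\big)^{|J|}c_J^2.
\end{align*}
Fix $q$. For $\zeta_e$ we may take $\sigma^2=\theta^{2/q}$, and then $(q-1)\sigma^2\le k^{-2}$. For $\chi_w-1$ we may take $\sigma=1/t$, and then $(q-1)\sigma^2\le t^{-3}$. By \eqref{eq:iso}, each of the three inner products in the lemma has $L^q$ norm at most $k\,n^{-1-\ep/4}\|z\|$. Since $q$ is arbitrary, Markov's inequality completes the proof.

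\section{Proof of Lemma~\ref{lem:rigid}}\label{app:rigid}

A \emph{cherry} is a set $J=\{uw,vw\}$ with $u,v,w$ distinct. Its \emph{center} is $w$ and its \emph{base} is $uv$. Call $J$ \emph{faithful} if $\mu(J)$ is a cherry and the entry of $B$ at the base of $\mu(J)$ equals $A_{uv}$. Let $b$ be the number of unfaithful cherries.

Suppose Lemma~\ref{lem:typ}(d) holds for both graphs, and let $J$ be unfaithful. Write $V=V_J(A)$ and $V'=V_{\mu(J)}(B)$. If $\mu(J)$ is not a cherry, then $\|Y_J\|\ge\|V\|-\|V'\|\ge n^{-3/2}/2$. If it is a cherry, the entries at the two bases have opposite signs, so
\begin{align*}
n^{-3}\le|\ip{V}{\Sigma V}-\ip{V'}{\Sigma V'}|\le(\|V\|+\|V'\|)\,\|Y_J\|.
\end{align*}
In both cases $\|Y_J\|^2\ge n^{-3}/(8k^3)$. By \eqref{eq:Phi},
\begin{align}\label{eq:b}
E[b]\le8k^3n\,\theta^{-2}\Phi+\ngl.
\end{align}

It remains to show that $|\Delta|=O(b/n)$. Let $b_w$ be the number of unfaithful cherries with center $w$, and call $w$ \emph{good} if $b_w\le n^2/1000$. All but $O(b/n^2)$ vertices are good.

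For a good $w$, consider the images under $\mu$ of the $n-1$ pairs that contain $w$. At most $b_w$ couples of images are disjoint. So some image meets all but $n/400$ of the others, and one of its endpoints, say $\pi(w)$, lies in at least $0.49n$ images. An image that avoids $\pi(w)$ is disjoint from at least $0.4n$ of these. Hence at most $2.5\,b_w/n\le n/400$ images avoid $\pi(w)$.

The map $\pi$ is injective on good vertices, since otherwise some vertex would lie in more than $n-1$ distinct pairs. Extend $\pi$ to a permutation of $[n]$. Call a pair $uv$ \emph{regular} if $\mu(uv)=\pi(u)\pi(v)$. If $u$ and $v$ are good, this fails only when $\mu(uv)$ avoids $\pi(u)$ or $\pi(v)$. So there are $O(b/n)$ irregular pairs.

Call a vertex \emph{heavy} if it lies in more than $n/4$ irregular pairs. There are $O(b/n^2)$ heavy vertices, and they lie in $O(b/n)$ pairs. Now suppose that $A_{uv}\ne B_{\pi(u)\pi(v)}$ and that neither $u$ nor $v$ is heavy. For at least $n/2-2$ vertices $w$, both $uw$ and $vw$ are regular. Each such $w$ gives an unfaithful cherry with base $uv$. So there are $O(b/n)$ such pairs $uv$.

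Thus relabeling $B$ by $\pi$ gives a graph at distance $O(b/n)$ from $A$. Since $B$ is a closest graph to $A$ in its class, $|\Delta|=O(b/n)$. Together with \eqref{eq:b}, this proves the lemma.

\section{Proof of Theorem~\ref{thm:color}}

Colored decks are also monotone in $k$, so take $k=\lceil(1+\ep)\sqrt{2\log n}\rceil$. Lemma~\ref{lem:patterns} provides $N=\lceil n^{1+\ep}\rceil$ graphs. Apply Lemma~\ref{lem:gram} with one row of type $0$ for each vertex $v$, with weight $\1_{\{\phi(1)=v\}}$. Then $\bar K=K_H=I/n$, so we may take $\alpha=1/n$ and $\beta=1$. W.o.p., $\|MM^\top-I/n\|<1/n$, and the rows of $M$ are linearly independent.

For each color, the colored deck determines the sum of the rows of $M$ indexed by the vertices of that color. By linear independence, it determines these vertices.

Conversely, if $k\le(1-\ep)\sqrt{2\log n}$, then there are at most $(n^k+1)^{m^k2^{\binom k2}}=2^{o(n)}$ colored decks, while there are $m^n$ colorings.

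\end{document}
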